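# From weak to strong $L^1_E$-convergence by exhaustion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of the theorem of Balder, Girardi and Jalby which passes, by the Bocce criterion, from weak to norm convergence (resp. compactness) in the Bochner space $L^1_E$. One exhaustion argument covers sequences and sets together, and no weak compactness theorem is used. The argument also shows that the weak limit need not be assumed to exist.

## 1. Introduction

A function which oscillates little on each piece of a finite partition is close to a step function, and the step functions on a fixed partition are described by finitely many vectors. The Bocce criterion seems to offer much less than such a partition: it gives one piece at a time, and each piece serves only a subsequence. The point of this note is that the pieces can be assembled all the same.

Girardi [G1, G2] proved that the Bocce criterion singles out the relatively norm compact sets among the relatively weakly compact subsets of $L^1_{\mathbb R}$; see also [Bo, Theorem 4.7.29]. Drawing on [B] and [G2], Balder, Girardi and Jalby extended this to sequences and sets of vector-valued functions [BGJ, Theorems 2.3 and 2.4].

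Their proof starts from a weak limit $f_0$ of $(f_k)$. It transfers the criterion to $(f_k-f_0)$ by Egorov's theorem, extracts a second weak limit from $(\|f_k-f_0\|)$ by the Dunford–Pettis theorem, and shows by a local test that this limit vanishes. Since $f_0$ is needed in advance, the version for sets also calls for the Eberlein–Šmulian theorem and for its analogue, due to Batt and Hiermeyer [BH], for a weaker topology. Later compactness criteria appear in [DM], [vN] and [A]. The elementary arguments of [vN] and [A] assume, respectively, scalar relative norm compactness and a finite partition common to all the functions, so they do not address the passage from a local condition to a global one.

The proof in Section 2 establishes total boundedness directly. It extracts no weak limit and needs none of the four theorems just named. Its only tools are the basic properties of the Bochner integral, the Hahn–Banach theorem and Zorn's lemma. Section 3 records two ways in which it weakens the hypotheses.

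In what follows, $E$ is an arbitrary Banach space and $(\Omega,\mathcal F,\mu)$ is a finite measure space, normalized so that $\mu(\Omega)=1$. We write $\mathcal F^+(B)$ for the measurable subsets of $B$ of positive measure, and $\mathcal F^+:=\mathcal F^+(\Omega)$. The Banach space of Bochner integrable functions is $(L^1_E,\|\cdot\|_1)$, and *strong* refers to its norm. Functions equal a.e. are identified, which affects none of the statements.

Let $L^\infty_{E^*}$ be the space of bounded strongly measurable functions $b:\Omega\to E^*$, paired with $L^1_E$ by $\langle f,b\rangle:=\int_\Omega b(\omega)(f(\omega))\,d\mu$. The topology $\sigma:=\sigma(L^1_E,L^\infty_{E^*})$ is coarser than the weak topology. For $f\in L^1_E$ and $D\in\mathcal F$,
$$
\int_D\|f\|\,d\mu=\sup\bigl\{|\langle f,b\rangle| : b \text{ simple},\ \|b(\cdot)\|\le 1_D\bigr\}. \tag{1.1}
$$
Indeed, this holds for simple $f$ by the Hahn–Banach theorem, and both sides are $1$-Lipschitz in $f$. In particular, $\sigma$ is Hausdorff.

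A set $K\subset L^1_E$ is *equi-integrable* if $\sup_{f\in K}\int_A\|f\|\,d\mu\to0$ as $\mu(A)\to0$.

## 2. Weak vs. Strong Convergence and Compactness

For $f\in L^1_E$ and $A\in\mathcal F^+$, put
$$
m_A(f):=\frac1{\mu(A)}\int_A f\,d\mu,\qquad
\operatorname{osc}(f,A):=\frac1{\mu(A)}\int_A\|f-m_A(f)\|\,d\mu .
$$
Both are taken to be $0$ when $A$ is null. For $x\in E$ we have $\mu(A)\|m_A(f)-x\|\le\int_A\|f-x\|\,d\mu$, and hence
$$
\mu(A)\operatorname{osc}(f,A)\le 2\int_A\|f-x\|\,d\mu . \tag{2.1}
$$

**Definition 2.1** [B, BGJ]. The *sequential Bocce criterion* holds for $(f_k)$ if, given a subsequence $(f_{k_n})$, a number $\epsilon>0$ and a set $B\in\mathcal F^+$, one can find $A\in\mathcal F^+(B)$ with $\liminf_n\operatorname{osc}(f_{k_n},A)<\epsilon$.

**Definition 2.2** [G1]. The *Bocce criterion* holds for $K\subset L^1_E$ if, given $\epsilon>0$ and $B\in\mathcal F^+$, one can find $A_1,\dots,A_p\in\mathcal F^+(B)$ with $\min_i\operatorname{osc}(f,A_i)<\epsilon$ for every $f\in K$.

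If $K$ satisfies the Bocce criterion, then each sequence in $K$ satisfies the sequential one. To see this, apply Definition 2.2 with $\epsilon/2$; one of the finitely many $A_i$ serves infinitely many terms of the given subsequence.

Here are the two forms of the theorem, numbered as in [BGJ].

**Theorem 2.3.** *Let $f_0,f_1,f_2,\ldots\in L^1_E$. Then $f_k\to f_0$ strongly exactly when*

1. *$f_k\to f_0$ weakly,*
2. *the sequential Bocce criterion holds for $(f_k)$,*
3. *for every $B\in\mathcal F^+$, the set $\{m_B(f_k):k\ge1\}$ is relatively norm compact in $E$.*

*The equivalence persists if (1) is replaced by (1′), or (3) by (3′), or both, where*

- (1′) *$f_k\to f_0$ in the topology $\sigma$,*
- (3′) *$\|m_B(f_k)-m_B(f_0)\|\to0$ for every $B\in\mathcal F^+$.*

**Theorem 2.4.** *A set $K\subset L^1_E$ is relatively norm compact exactly when*

1. *it is relatively weakly compact,*
2. *the Bocce criterion holds for $K$,*
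3. *for every $B\in\mathcal F^+$, the set $\{m_B(f):f\in K\}$ is relatively norm compact in $E$.*

*The equivalence persists if (1) is replaced by*

- (1′) *$K$ is relatively compact in the topology $\sigma$.*

Both theorems rest on the next lemma. Exhaustion is a classical device (cf. [DU, Section III.2]), as is the approximation by averages which ends the proof. As reported in [BGJ, Section 6], Jalby [J] applied exhaustion to a stronger oscillation condition, in which each set serves *all* large $k$. Under Definition 2.1, different sets may serve disjoint sets of indices. The additional idea here is to make the compatibility of these index sets part of the property being maximized.

**Lemma 2.5.** *If $(f_k)$ is equi-integrable and satisfies (2) and (3) of Theorem 2.3, then $\{f_k:k\ge1\}$ is relatively norm compact.*

*Proof.* Otherwise this set is not totally bounded. The hypotheses pass to subsequences, so we may assume that, for some $\epsilon>0$,
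$$
\|f_k-f_l\|_1\ge5\epsilon\qquad(k\ne l). \tag{2.2}
$$

Call a family of pairwise disjoint sets in $\mathcal F^+$ *admissible* if, for each finite subfamily $\mathcal A_0$, there are infinitely many $k$ such that $\operatorname{osc}(f_k,A)<\epsilon$ for all $A\in\mathcal A_0$. The empty family is admissible, and so is the union of a chain of admissible families. Thus there is a maximal admissible family. It is countable because $\mu$ is finite. List it as $A_1,A_2,\dots$, completing the list with empty sets if it is finite. By admissibility we can choose $k_1<k_2<\cdots$ with
$$
\operatorname{osc}(f_{k_n},A_i)<\epsilon\qquad(i\le n). \tag{2.3}
$$

The set $B:=\Omega\setminus\bigcup_iA_i$ is null. If it were not, (2) would give $A\in\mathcal F^+(B)$ with $\operatorname{osc}(f_{k_n},A)<\epsilon$ for infinitely many $n$. By (2.3), all but finitely many of these $n$ also serve any given $A_1,\dots,A_p$. So $A$ could be added to the family, against maximality.

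By equi-integrability there is therefore a $p$ such that $R:=\Omega\setminus\bigcup_{i\le p}A_i$ satisfies $\int_R\|f_k\|\,d\mu<\epsilon$ for all $k$. Put $s_n:=\sum_{i\le p}m_{A_i}(f_{k_n})1_{A_i}$. For $n\ge p$, (2.3) gives
$$
\|f_{k_n}-s_n\|_1=\sum_{i\le p}\mu(A_i)\operatorname{osc}(f_{k_n},A_i)+\int_R\|f_{k_n}\|\,d\mu<2\epsilon .
$$
By (3), the $p$ coefficients of $s_n$ stay in a compact subset of $E$, so $\|s_n-s_{n'}\|_1<\epsilon$ for some $n>n'\ge p$. Then $\|f_{k_n}-f_{k_{n'}}\|_1<5\epsilon$, contradicting (2.2). ∎

Equi-integrability is supplied by a known fact, which [BGJ] also uses, without proof, for convergent sequences. For the weak topology it is in [DU, Theorem IV.2.4]. We include the usual gliding hump argument to keep the proof self-contained.

**Lemma 2.6.** *A set $K\subset L^1_E$ which is relatively compact in the topology $\sigma$ is equi-integrable.*

*Proof.* If not, there is $\delta>0$ for which we can choose successively $h_j\in K$ and $C_j\in\mathcal F$ with
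$$
\mu(C_j)<2^{-j},\qquad \int_{C_j}\|h_j\|\,d\mu>4\delta,\qquad \int_{C_j}\|h_i\|\,d\mu<2^{-j}\delta\quad(i<j).
$$
Put $R_j:=\bigcup_{i>j}C_i$ and $D_j:=C_j\setminus R_j$. The sets $D_j$ are disjoint, $\int_{R_j}\|h_j\|\,d\mu<\delta$, and $\int_{D_j}\|h_j\|\,d\mu>3\delta$. Let $h$ be a $\sigma$-cluster point of $(h_j)$, and fix $N$ with $\int_{R_N}\|h\|\,d\mu<\delta$.

For $j>N$, (1.1) gives a simple $b_j$ with $\|b_j(\cdot)\|\le1_{D_j}$ and $|\langle h_j,b_j\rangle|>3\delta$. Since $\max(|u+v|,|u-v|)\ge|v|$, we can adjust the signs of the $b_j$ one after another so that
$$
|\langle h_j,b_{N+1}+\dots+b_j\rangle|>3\delta\qquad(j>N).
$$
The pointwise sum $b:=\sum_{j>N}b_j$ belongs to $L^\infty_{E^*}$. Moreover, $\|b(\cdot)\|\le1_{R_N}$ and $\|\sum_{i>j}b_i(\cdot)\|\le1_{R_j}$. Hence $|\langle h,b\rangle|<\delta$, while $|\langle h_j,b\rangle|>2\delta$ for all $j>N$. This is impossible for a cluster point $h$. ∎

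*Proof of Theorems 2.3 and 2.4.* In both theorems (1) implies (1′), and in Theorem 2.3 (3′) implies (3). So for sufficiency we may assume (1′), (2) and (3).

In Theorem 2.3, the set $\{f_k:k\ge0\}$ is compact for $\sigma$, so the two lemmas make it relatively norm compact. As $\sigma$ is Hausdorff, the only possible norm cluster point of $(f_k)$ is $f_0$. Thus $f_k\to f_0$ strongly. In Theorem 2.4, the two lemmas give each sequence in $K$ a strongly convergent subsequence, so $K$ is relatively norm compact.

For necessity, let $K$ be relatively norm compact. Condition (1) is clear, and (3) holds because $m_B$ is continuous. To check (2), fix $\epsilon>0$ and $B\in\mathcal F^+$. Take a finite set $S$ of simple functions such that each $f\in K$ has some $s\in S$ with $\|f-s\|_1<\epsilon\mu(B)/2$. Up to a null set, split $B$ into sets $A_1,\dots,A_p\in\mathcal F^+(B)$ on which all members of $S$ are constant. For $f$ and $s$ as above, (2.1) gives
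$$
\sum_{i\le p}\mu(A_i)\operatorname{osc}(f,A_i)\le2\|f-s\|_1<\epsilon\mu(B),
$$
so $\operatorname{osc}(f,A_i)<\epsilon$ for some $i$.

Finally, if $f_k\to f_0$ strongly, then (1) and (3′) of Theorem 2.3 are clear. Condition (2) follows from the preceding paragraph, applied to $K=\{f_k:k\ge1\}$. ∎

## 3. Variations of the Weak Hypothesis

In Theorem 2.4, condition (1′) was used only to obtain equi-integrability. The proof therefore gives the following.

**Corollary 3.1.** *A subset of $L^1_E$ is relatively norm compact exactly when it is equi-integrable and satisfies (2) and (3) of Theorem 2.4.*

A remark following Theorem 2.3 in [BGJ] cautions against replacing convergence in (1) or (1′) by the Cauchy property, since these topologies need not be sequentially complete. In the presence of (2) and (3), however, Lemma 2.5 produces the limit.

**Corollary 3.2.** *If $(f_k)$ is $\sigma$-Cauchy (for instance, weakly Cauchy) and satisfies (2) and (3) of Theorem 2.3, then it converges strongly to some function in $L^1_E$.*

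*Proof.* Suppose that $(f_k)$ is not equi-integrable. Then there are $\delta>0$, indices $k_j$ and sets $C_j$ with $\mu(C_j)\to0$ such that
$$
\int_{C_j}\|f_{k_j}\|\,d\mu>2\delta,\qquad \int_{C_j}\|f_i\|\,d\mu<\delta\quad(i\le j).
$$
Necessarily $k_j>j$, so $f_{k_j}-f_j\to0$ in the topology $\sigma$. But $\int_{C_j}\|f_{k_j}-f_j\|\,d\mu>\delta$, contrary to Lemma 2.6.

So Lemma 2.5 applies, and a subsequence converges strongly to some $f_0$. Being $\sigma$-Cauchy, the whole sequence converges to $f_0$ for $\sigma$, and hence strongly by Theorem 2.3. ∎

Some hypothesis beyond (2) and (3) is needed: the functions $k\,1_{[0,1/k]}$ on $[0,1]$ satisfy both and have no strongly convergent subsequence.
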